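\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\N}{\mathrm{N}_\infty}
\newcommand{\NR}{\mathrm{N}^{\mathrm{R}}_\infty}
\newcommand{\RelCat}{\mathrm{RelCat}_\infty}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\Edg}{\operatorname{Edg}}
\newcommand{\gpd}{\mathrm{gpd}}
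\newcommand{\id}{\mathrm{id}}
\newcommand{\Lu}{\mathrm{L}_{\mathrm{u}}}
\newcommand{\Lsu}{\mathrm{L}_{\mathrm{su}}}

\begin{document}

\title{\MakeUppercase{The Rezk nerve as a free unital simplicial space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mazel-Gee, the Rezk nerve of a relative $\infty$-category $(\R,\W)$ presents the localization $\R[\W^{-1}]$ after reflection into complete Segal spaces. We determine what it presents before this reflection. We prove: (i) that its universal property holds for maps into a simplicial space $Y$ if and only if $Y$ is \textit{unital} (for instance, 2-Segal); (ii) that if $\W$ has the two-out-of-three property then the Rezk nerve is itself unital, and so is characterized by (i), while for arbitrary $\W$ its unital reflection has a closed formula; and (iii) that the Rezk nerve identifies a localization of the $\infty$-category of relative $\infty$-categories having the two-out-of-three property with the $\infty$-category of unital simplicial spaces having monic degeneracies. We also prove (i) and (ii) for marked simplicial spaces and for relative $\infty$-operads.
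\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{The Rezk nerve before completion}

Let $(\R,\W)$ be a relative $\infty$-category: an $\infty$-category $\R$ with a subcategory $\W$ containing its equivalences. Its \bit{Rezk nerve} is the simplicial space
\[ \NR(\R,\W)_n = \big( \Fun([n],\R)^\W \big)^\gpd , \]
the groupoid completion of the $\infty$-category of functors $[n] \to \R$ and natural weak equivalences. It sits in a canonical square of simplicial spaces
\begin{equation}\label{square}\tag{$*$}
\begin{tikzcd}
\N(\W) \arrow{r} \arrow{d} & \N(\R) \arrow{d} \\
\W^\gpd \arrow{r} & \NR(\R,\W) ,
\end{tikzcd}
\end{equation}
in which $\N$ denotes the nerve and $\W^\gpd$ is constant. Mazel-Gee's theorem \cite[Theorem 3.8]{MG} says that this square becomes a pushout in complete Segal spaces, so that the Rezk nerve generates the nerve of $\R[\W^{-1}]$.

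That theorem describes the maps from the Rezk nerve into complete Segal spaces. Since the Rezk nerve is usually not even a Segal space, it does not determine the Rezk nerve. Here we find the largest class of targets for which the theorem is true, and show that under a mild hypothesis this class contains the Rezk nerve itself.

A simplicial space $Y$ is \bit{unital} if the maps
\[ Y_n \to Y_{n+1} \times_{Y_1} Y_0 \]
given by the degeneracies are equivalences. Informally, a simplex with a degenerate edge $i \to i+1$ must be degenerate along that edge. Nothing is asked about the existence or uniqueness of composites, and there are strict inclusions
\[ \{ \text{complete Segal} \} \subset \{ \text{Segal} \} \subset \{ \text{2-Segal} \} \subset \{ \text{unital} \} . \]
Our first result is the sharp form of the \textit{local} universal property.

\begin{thm*}[\ref{local}]
Let $Y$ be a simplicial space. The functor $\hom(-,Y)$ takes the square \eqref{square} to a pullback for every relative $\infty$-category $(\R,\W)$ if and only if $Y$ is unital.
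\end{thm*}

Call $Y$ \bit{separated} if $Y_0 \to Y_1$ is a monomorphism, and write $\overline{\W}$ for the closure of $\W$ under the two-out-of-three property. Our second result is an \textit{exact} universal property.

\begin{thm*}[\ref{exact} and \ref{formula}]
If $\W$ has the two-out-of-three property, then $\NR(\R,\W)$ is separated and unital, and \eqref{square} is a pushout square of unital simplicial spaces. For arbitrary $\W$, the unital reflection of $\NR(\R,\W)$, which is the pushout of the same span in unital simplicial spaces, is
\[ [n] \mapsto \NR(\R,\overline{\W})_n \times_{(\overline{\W}^\gpd)^{n+1}} (\W^\gpd)^{n+1} . \]
\end{thm*}

\noindent So under the two-out-of-three property, the Rezk nerve \textit{is} the unital simplicial space obtained from $\R$ by freely making the weak equivalences degenerate. No completion or Segalification is involved. Our third result is the corresponding \textit{global} universal property. It shows in particular that no further condition on Rezk nerves can be extracted from these hypotheses.

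\begin{thm*}[\ref{global}]
After inverting the maps that it takes to equivalences, the Rezk nerve functor induces equivalences
\begin{itemize}
\item from relative $\infty$-categories to all simplicial spaces, and
\item from relative $\infty$-categories having the two-out-of-three property to separated unital simplicial spaces.
\end{itemize}
\end{thm*}

We prove the first two theorems for all marked simplicial spaces, and then extend them to $\infty$-operads (Theorem \ref{operads}).

\begin{rem}
The Rezk nerve originates in Rezk's classification diagram \cite[3.3]{Rezk}. Mazel-Gee's theorem was extended to marked simplicial sets by Arakawa \cite{Ara}, given a short proof by Arakawa--Cnossen \cite{AC1}, extended to relative $\infty$-operads by Arakawa--Carmona--Pratali \cite{ACP}, and derived from a statement about double $\infty$-categories by Raptis--Steimle \cite[\S 5]{RS}. Each of these identifies the $\infty$-category or $\infty$-operad that the nerve generates. The finest previous result we know of is that of Arakawa--Cnossen \cite{AC2}, who identify the Segalification of the Rezk nerve with a Segal space of zigzags. We go below the Segal condition, and recover the localization theorems of \cite{MG,Ara,ACP} by specializing the target. For strict relative categories, the first half of our global theorem is due to Barwick--Kan \cite[Theorem 6.1]{BK}.

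Our main tool is the singular construction attached to an interval, as in Morel--Voevodsky \cite[\S 2.3]{MV}. For relative $\infty$-categories, the simplicial resolution that it involves is the one used in \cite{AC1}.
\end{rem}

\subsection{Conventions}

We work with $\infty$-categories as in \cite{HTT}. We write $\Sp$ for spaces, $s\Sp$ for simplicial spaces, $\hom$ for mapping spaces, and $|{-}|$ for geometric realization. Spaces are regarded as constant simplicial spaces, and objects are identified with the presheaves they represent. A \textit{subspace} is a union of components. The nerve $\N(\C)_n = \hom([n],\C)$ is fully faithful, and $|\N(\C)| \simeq \C^\gpd$ \cite[\S 2]{MG}.

We use that colimits of presheaves are universal, and the following form of descent \cite[Theorem 6.1.3.9]{HTT}: if $A \to B$ is a map of simplicial spaces whose naturality squares are all pullbacks, then $A_0 \simeq |A| \times_{|B|} B_0$.

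\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec marked}, we embed marked simplicial spaces into a presheaf $\infty$-category.
\item In \S\ref{sec unital}, we collect what we need about unital simplicial spaces.
\item In \S\ref{sec nerve}, we state that the Rezk nerve is a left adjoint on this presheaf $\infty$-category, and deduce the three theorems above.
\item In \S\ref{sec proof}, we establish the adjunction.
\item In \S\ref{sec operads}, we treat $\infty$-operads.
\end{itemize}

\section{Marked simplicial spaces and their collapses}\label{sec marked}

We will map relative $\infty$-categories into simplicial spaces that are not nerves, so we need a setting containing both.

\begin{defn}
A \bit{marked simplicial space} $(X,E)$ is a simplicial space $X$ with a subspace $E \subset X_1$ containing the image of $X_0$. With the marking-preserving maps, these form an $\infty$-category $s\Sp^+$. We write $X_E \subset X$ for the subobject of simplices all of whose edges are marked.

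We say that $(X,E)$ has the \bit{two-out-of-three property} if every 2-simplex with two marked edges has all three marked. We write $\overline{E}$ for the smallest marking containing $E$ that has this property.
\end{defn}

The assignment $(\R,\W) \mapsto (\N(\R),\N(\W)_1)$ is a fully faithful, product-preserving functor $\RelCat \to s\Sp^+$, which we suppress. Here $X_E = \N(\W)$, and $\overline{E}$ consists of the morphisms of $\overline{\W}$.

\begin{defn}
A \bit{partitioned ordinal} is a surjection $p : [k] \to [n]$ in $\Delta$. Its fibers are its \bit{blocks}. We regard $p$ as the relative category $[k]$ whose weak equivalences are the morphisms within a block, and we write $\PP \subset \RelCat$ for the full category on these objects. We write $[n] \in \PP$ for the identity of $[n]$, and $[m]_\W \in \PP$ for $[m] \to [0]$.
\end{defn}

A morphism of $\PP$ is the same as a commutative square in $\Delta$. So we have functors $u,t : \PP \to \Delta$ with $u(p) = [k]$ and $t(p) = [n]$. They are respectively right and left adjoint to the inclusion $\Delta \subset \PP$.

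\begin{notn}\label{adjoints}
From now on, a \textit{presheaf} is an object $F \in \PSh(\PP)$. It determines a map of simplicial spaces $VF \to UF$, where
\[ (UF)_n = F([n]) , \qquad (VF)_m = F([m]_\W) . \]
The adjunctions above induce adjunctions $t_! \dashv t^* \dashv U \dashv u^*$. As $Ut^* = \id$, the functor $t^* : s\Sp \to \PSh(\PP)$ is fully faithful. Its image consists of the presheaves that invert all the maps $p \to [n]$ from a partitioned ordinal to its target.
\end{notn}

\begin{lem}\label{embedding}
The restricted Yoneda functor $s\Sp^+ \to \PSh(\PP)$ is fully faithful and preserves products.
\end{lem}

\begin{proof}
The claim about products is clear. The presheaf of $(X,E)$ is the subobject of $u^*X$ whose value at $p$ consists of the $k$-simplices whose edges within blocks are marked. Each such edge is picked out by a map $[1]_\W \to p$. So for any presheaf $F$, a map $F \to u^*X$ lands in this subobject exactly when the adjoint map $UF \to X$ takes the image of $F([1]_\W)$ into $E$. If $F$ comes from $s\Sp^+$, this says that $UF \to X$ preserves markings.
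\end{proof}

We suppress this embedding too. Thus $U(X,E) = X$ and $V(X,E) = X_E$.

\begin{defn}
The \bit{collapse} of a presheaf $F$ is the pushout
\[ QF = UF \amalg_{VF} |VF| \]
in $s\Sp$.
\end{defn}

The functor $Q$ preserves colimits, and $Qt^*Y \simeq Y$ because $Vt^*Y$ is constant. The collapse of $(\R,\W)$ is the pushout of the span in \eqref{square}. The collapse of $p : [k] \to [n]$ is obtained from $\Delta^k$ by crushing the face $\Delta^B$ to a point for each block $B$, and $p$ induces a map
\[ \theta_p : Qp \to \Delta^n . \]

\begin{defn}
An \bit{elementary homotopy} between maps of presheaves $F \to G$ is a map $F \times [1]_\W \to G$ restricting to them at the two ends. Maps are \bit{homotopic} if they are joined by a finite zigzag of elementary homotopies. A \bit{homotopy equivalence} is a map that is invertible up to this relation.
\end{defn}

For example, a natural weak equivalence of relative functors is an elementary homotopy.

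\begin{ex}\label{homotopies}
Every map $p \to [n]$ from a partitioned ordinal to its target is a homotopy equivalence. Indeed, it has a section that picks the last element of each block, and the resulting endomorphism of $p$ receives a natural weak equivalence from the identity. In particular, for any presheaf $F$ and any $a \in [m]$, the inclusion $F \times \{a\} \to F \times [m]_\W$ is a homotopy equivalence.
\end{ex}

\section{Unital simplicial spaces}\label{sec unital}

The following condition was isolated by Dyckerhoff--Kapranov \cite[\S 2.5]{DK} for 2-Segal spaces. It was studied on its own by G\'alvez-Carrillo--Kock--Tonks \cite[\S 4]{GKT}, who say \textit{stiff} for our ``unital'' and \textit{complete} for our ``separated''. The first two lemmas below are close to results there.

\begin{defn}
A simplicial space $Y$ is \bit{unital} if for all $0 \leq i \leq n$ the square
\[ \begin{tikzcd}
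Y_n \arrow{r}{\sigma_i} \arrow{d}[swap]{\{i\}} & Y_{n+1} \arrow{d}{\{i,i+1\}} \\
Y_0 \arrow{r}[swap]{\sigma_0} & Y_1
\end{tikzcd} \]
is a pullback. It is \bit{separated} if $\sigma_0 : Y_0 \to Y_1$ is a monomorphism. An edge is \bit{degenerate} if its component lies in the image of $\sigma_0$. We write $Y^\natural \in s\Sp^+$ for $Y$ with its degenerate edges marked.
\end{defn}

Unitality is locality with respect to the maps $\theta_p$ for $p : [n+1] \to [n]$. Separatedness is locality with respect to $\Delta^0 \amalg_{\Delta^1} \Delta^0 \to \Delta^0$. So by \cite[Proposition 5.5.4.15]{HTT} there are reflections $\Lu$ and $\Lsu$ of $s\Sp$ onto the unital objects and the separated unital objects.

\begin{ex}
Segal spaces are unital, directly from the Segal condition. So are 2-Segal spaces, by the main theorem of \cite{FGKPW}. The nerve $\N(\C)$ is also separated, and its degenerate edges are the equivalences. Any simplicial subset of the ordinary nerve of a category is separated and unital; for example $\Delta^{\{0,1,2\}} \cup \Delta^{\{0,2,3\}} \subset \Delta^3$, which is not 2-Segal.
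\end{ex}

\begin{lem}\label{blocks}
A unital simplicial space is local with respect to $\theta_p$ for every $p \in \PP$.
\end{lem}

\begin{proof}
Let $Y$ be unital and let $p : [k] \to [n]$. We induct on $k-n$, the case $k=n$ being trivial. Choose $j,j+1$ in a common block $B$. Identifying them gives $p' : [k-1] \to [n]$, in which $B$ has become a block $B'$. In the diagram
\[ \begin{tikzcd}
\Delta^{\{j,j+1\}} \arrow{r} \arrow{d} & \Delta^B \arrow{r} \arrow{d} & \Delta^k \arrow{d} \\
\Delta^0 \arrow{r} & \Delta^{B'} \arrow{r} & \Delta^{k-1} ,
\end{tikzcd} \]
the functor $\hom(-,Y)$ takes the left square and the outer rectangle to pullbacks, and hence also the right square. So it inverts $\Delta^k \amalg_{\Delta^B} \Delta^{B'} \to \Delta^{k-1}$. It therefore inverts $Qp \to Qp'$, which is a cobase change of this map. It inverts $\theta_{p'}$ by induction.
\end{proof}

\begin{lem}\label{degenerate}
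Let $Y$ be unital.
\begin{enumerate}
\item For $p : [k] \to [n]$ in $\PP$, every $k$-simplex whose edges within blocks are degenerate lies in the image of $p^* : Y_n \to Y_k$, up to equivalence.
\item The object $Y^\natural$ has the two-out-of-three property.
\item If $Y$ is separated, then $t^*Y \simeq Y^\natural$ as subobjects of $u^*Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If the edge $\{j,j+1\}$ of a simplex $y$ is degenerate, then unitality gives $y \simeq \sigma_j y'$, and $y'$ is a face of $y$. This proves (1) by induction on $k-n$.

If two edges of a 2-simplex are degenerate, then one of them is $\{0,1\}$ or $\{1,2\}$. By (1), the two edges other than that one are equivalent. This proves (2).

For (3), the map $t^*Y \to u^*Y$ is given at $p$ by $p^*$. This is a composite of base changes of $\sigma_0 : Y_0 \to Y_1$, so it is a monomorphism. Its image is $Y^\natural(p)$ by (1).
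\end{proof}

\begin{lem}\label{degree zero}
For any $X \in s\Sp$, the map $X \to \Lu X$ is an equivalence in degree zero.
\end{lem}

\begin{proof}
Evaluation in degree zero has the right adjoint $A \mapsto ([n] \mapsto A^{n+1})$, whose values are unital. So $\hom((\Lu X)_0,A) \simeq \hom(X_0,A)$ for every space $A$.
\end{proof}

\begin{defn}
A map $Y \to Z$ of simplicial spaces is \bit{fully faithful} if $Y_n \to Z_n \times_{Z_0^{n+1}} Y_0^{n+1}$ is an equivalence for all $n$.
\end{defn}

\section{The Rezk nerve}\label{sec nerve}

The formula defining the Rezk nerve makes sense for any presheaf, and can be evaluated on any partitioned ordinal.

\begin{defn}
For a presheaf $F$, let $\Sing F = |F^{[\bullet]_\W}|$, so that
\[ (\Sing F)(p) = | \hom(p \times [\bullet]_\W , F) | . \]
Let $\iota : F \to \Sing F$ be the inclusion of 0-simplices. The \bit{Rezk nerve} of $F$ is $\NR F = U \Sing F$.
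\end{defn}

For a relative $\infty$-category we have
\[ \hom([n] \times [m]_\W,(\R,\W)) \simeq \hom([m],\Fun([n],\R)^\W) , \]
so this agrees with the definition in the introduction. For a marked simplicial set it is the classification diagram of \cite{Ara}. In general $(\NR F)_0 = |VF|$.

In \cite[Remark 3.4]{MG} the Rezk nerve is written as a right adjoint followed by a left adjoint. On presheaves it is just a left adjoint.

\begin{thm}\label{adjunction}
For every presheaf $F$, the presheaf $\Sing F$ lies in the image of $t^*$, so that $\Sing F \simeq t^*\NR F$. The maps $\iota : F \to t^*\NR F$ exhibit $\NR$ as the left adjoint $t_!$ of $t^*$. This functor takes homotopy equivalences to equivalences.
\end{thm}

\noindent We postpone the proof to \S\ref{sec proof}, which uses nothing from the remainder of this section.

Applying $Q$ to $\iota$ gives a natural map
\[ \theta_F : QF \to Qt^*\NR F \simeq \NR F . \]
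For $F = (\R,\W)$ this is the map classifying the square \eqref{square}. For $F = p$ the unit $\iota$ is the map $p \to [n]$, so we recover $\theta_p$. We can now prove the \bit{local universal property}.

\begin{thm}\label{local}
The following conditions on a simplicial space $Y$ are equivalent.
\begin{enumerate}
\item $Y$ is unital.
\item $Y$ is local with respect to $\theta_F$ for every presheaf $F$, and in particular for every marked simplicial space.
\item $Y$ is local with respect to $\theta_{(\R,\W)}$ for every relative $\infty$-category $(\R,\W)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Both $Q$ and $\NR$ preserve colimits, the latter by Theorem \ref{adjunction}. So the presheaves $F$ for which $\hom(\theta_F,Y)$ is an equivalence are closed under colimits. They include the representables by Lemma \ref{blocks}, and so (2) holds. Clearly (2) implies (3). Finally, (3) for the relative categories $p : [n+1] \to [n]$ is the definition of unitality.
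\end{proof}

Thus \eqref{square} always becomes a pushout in a given reflective subcategory of $s\Sp$ if and only if that subcategory consists of unital objects. For a separated target, degeneracy of an edge is a property, and the statement simplifies.

\begin{cor}\label{separated target}
Let $(X,E) \in s\Sp^+$ and let $Y$ be separated and unital. Restriction along $X \to \NR(X,E)$ identifies $\hom(\NR(X,E),Y)$ with the subspace of maps $X \to Y$ that take marked edges to degenerate edges.
\end{cor}

\begin{proof}
By Theorem \ref{adjunction} and Lemmas \ref{degenerate}(3) and \ref{embedding},
\[ \hom(\NR(X,E),Y) \simeq \hom((X,E),t^*Y) \simeq \hom_{s\Sp^+}((X,E),Y^\natural) . \qedhere \]
\end{proof}

Taking $Y = \N(\C)$ gives the localization theorems of \cite{MG} and \cite{Ara}. We now turn to the \bit{exact universal property}.

\begin{thm}\label{exact}
Suppose that $(X,E) \in s\Sp^+$ has the two-out-of-three property. Then $\NR(X,E)$ is separated and unital, and $\theta$ exhibits it as $\Lu Q(X,E)$. An edge of $X$ is marked if and only if its image in $\NR(X,E)$ is degenerate.
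\end{thm}

\begin{proof}
Write $F = (X,E)$ and $Z = \NR F$, and let $p : [n+1] \to [n]$ identify $i$ and $i+1$. The object $p \times [m]_\W$ is obtained from $[n+1] \times [m]_\W$ by marking in addition the edges
\[ e_{ab} : (i,a) \to (i+1,b) , \qquad 0 \leq a \leq b \leq m . \]
Consider a map $f : [n+1] \times [m]_\W \to F$. The 2-simplices
\[ (i,a) \to (i+1,a) \to (i+1,b) , \qquad (i,a) \to (i,b) \to (i+1,b) \]
show that $f(e_{aa})$ is marked if and only if $f(e_{ab})$ is, and that $f(e_{ab})$ is marked if and only if $f(e_{bb})$ is. So either all the edges $f(e_{ab})$ are marked or none is. Each alternative is preserved by the simplicial operators in $[m]$. Hence we have a coproduct decomposition of simplicial spaces
\[ \hom([n+1] \times [\bullet]_\W,F) \simeq \hom(p \times [\bullet]_\W,F) \amalg M , \]
where $M$ is given by the second alternative.

By Theorem \ref{adjunction}, its realization is a decomposition $Z_{n+1} \simeq Z_n \amalg |M|$ in which the inclusion of the first summand is $\sigma_i$. For $n=0$ this shows that $Z$ is separated. It also proves the last assertion, since an unmarked edge of $X$ gives a point of $M_0$.

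Restriction to the edge $\{i,i+1\}$ preserves both alternatives. So the preimage of the summand $Z_0 \subset Z_1$ under $Z_{n+1} \to Z_1$ is exactly the summand $Z_n$, which says that $Z$ is unital. Theorem \ref{local} now gives $Z \simeq \Lu QF$.
\end{proof}

The splitting of $Z_1$ used here is familiar from proofs of completeness, such as that of \cite[Theorem 4.11]{LMG}. We next remove the hypothesis on the marking.

\begin{thm}\label{formula}
Let $(X,E) \in s\Sp^+$ be arbitrary.
\begin{enumerate}
\item The map $\NR(X,E) \to \NR(X,\overline{E})$ exhibits its target as $\Lsu \NR(X,E)$.
\item The unital reflection $\Lu Q(X,E) \simeq \Lu \NR(X,E)$ has $n$th space
\[ \NR(X,\overline{E})_n \times_{|X_{\overline{E}}|^{n+1}} |X_E|^{n+1} . \]
\end{enumerate}
In particular, $\NR(X,E)$ is unital if and only if the map in \textup{(1)} is fully faithful.
\end{thm}

\begin{proof}
The target in (1) is separated and unital by Theorem \ref{exact}. If $Y$ is separated and unital, then by Lemma \ref{degenerate}(2) a map $X \to Y$ makes $E$ degenerate if and only if it makes $\overline{E}$ degenerate. So (1) follows from Corollary \ref{separated target}.

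By (1) and Lemma \ref{completion} below, the map $\Lu \NR(X,E) \to \NR(X,\overline{E})$ is fully faithful. By Lemma \ref{degree zero}, it is given in degree zero by $|X_E| \to |X_{\overline{E}}|$. This proves (2), and the final statement follows.
\end{proof}

The lemma we have just used is an analog of the full faithfulness of Rezk's completion of a Segal space \cite[\S 14]{Rezk}.

\begin{lem}\label{completion}
If $Y$ is unital, then $Y \to \Lsu Y$ is fully faithful.
\end{lem}

\begin{proof}
By Lemma \ref{degenerate}(2) and Theorem \ref{exact}, the object $\NR(Y^\natural)$ is separated and unital. Every map out of $Y$ preserves degenerate edges, so Corollary \ref{separated target} identifies it with $\Lsu Y$. Fix $n$, and consider the map of simplicial spaces
\[ A_\bullet = \hom([n] \times [\bullet]_\W,Y^\natural) \to \hom([\bullet]_\W,Y^\natural)^{n+1} = B_\bullet \]
given by restriction to the vertices of $[n]$. We must show that $A_0 \simeq |A| \times_{|B|} B_0$. By descent and the pasting law for pullbacks, it is enough to show that for each vertex $a \in [m]$ the induced map
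\[ A_m \to A_0 \times_{B_0} B_m \]
is an equivalence.

This is a map over $B_m$, and the degeneracy $B_0 \to B_m$ is surjective on components by Lemma \ref{degenerate}(1). So we may check the claim after base change along this degeneracy. The target then becomes $A_0 = Y_n$, and the source becomes
\[ \hom(\Delta^n \times \Delta^m,Y) \times_{Y_m^{n+1}} Y_0^{n+1} \simeq \hom(Q([n] \times [m]_\W),Y) . \]
The map between them is restriction along $Q(j)$, where $j : [n] \times \{a\} \to [n] \times [m]_\W$. As $j$ is a homotopy equivalence, $\NR(j)$ is an equivalence by Theorem \ref{adjunction}. Hence $\hom(Q(j),Y)$ is an equivalence by Theorem \ref{local}.
\end{proof}

\begin{ex}
The hypothesis of Theorem \ref{exact} cannot be dropped. Let $\R$ be the poset generated by $a<b<c$ and $b<d$, with nonidentity weak equivalences $a \to c$ and $b \to c$. In $\Fun([1],\R)^\W$ there is a map from $(a \to b)$ to $(c \to c)$. So the 2-simplex $a \to b \to d$ of $\NR(\R,\W)$ has a degenerate first edge. But its other two edges are distinct isolated objects of $\Fun([1],\R)^\W$, so they are not equivalent. Thus $\NR(\R,\W)$ is not unital.
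\end{ex}

We come to the \bit{global universal property}. Write $\RelCat^{2/3} \subset \RelCat$ for the full subcategory of objects with the two-out-of-three property, and $s\Sp_{\mathrm{su}} \subset s\Sp$ for that of separated unital objects. Write $\W_{\mathrm{N}}$ for the class of relative functors that $\NR$ takes to equivalences.

\begin{thm}\label{global}
The Rezk nerve induces equivalences
\[ \RelCat[\W_{\mathrm{N}}^{-1}] \xrightarrow{\sim} s\Sp , \qquad \RelCat^{2/3}[\W_{\mathrm{N}}^{-1}] \xrightarrow{\sim} s\Sp_{\mathrm{su}} . \]
\end{thm}

The inverse is a variant of the category of simplices with its last vertex map, whose use for delocalization goes back to Joyal (see \cite{Ste}).

\begin{defn}
Declare a morphism $q \to q'$ of $\PP$ to be a weak equivalence if it takes the last element of $q$ into the last block of $q'$. For a presheaf $F$, let $\el(F) \in \RelCat$ be the total $\infty$-category of the right fibration $\PP_{/F} \to \PP$, with weak equivalences pulled back from $\PP$.
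\end{defn}

\begin{lem}\label{last vertex}
There is a natural map of presheaves $\lambda : \el(F) \to F$ such that $\NR(\lambda)$ is an equivalence.
\end{lem}

\begin{proof}
A chain in a right fibration is determined by its image in the base and a lift of its last object. Hence, for $q \in \PP$,
\[ \hom(q,\el(F)) \simeq \coprod_{c} F(c(\max q)) , \]
where $c$ runs over the set of relative functors $q \to \PP$. So $\el$ preserves colimits as an endofunctor of $\PSh(\PP)$. By \cite[Theorem 5.1.5.6]{HTT}, it suffices to construct $\lambda$ naturally on representables. Since $\NR$ preserves colimits, it also suffices to check the conclusion there.

For $p \in \PP$, define $\lambda : \PP_{/p} \to p$ by $(\varphi : q \to p) \mapsto \varphi(\max q)$. This is a relative functor, natural in $p$. It has a section, which is also a relative functor, sending $j$ to the inclusion of the initial segment $p_{\leq j}$ with its induced partition. The factorizations $q \to p_{\leq \varphi(\max q)} \to p$ form a natural weak equivalence from the identity of $\el(p)$ to the composite of $\lambda$ and this section. So $\lambda$ is a homotopy equivalence, and $\NR$ inverts it.
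\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $G = \el \circ\, t^* : s\Sp \to \RelCat$. By Lemma \ref{last vertex} and Theorem \ref{adjunction}, we have $\NR G \simeq t_!t^* \simeq \id$. In the other direction, Lemma \ref{embedding} gives a natural zigzag of relative functors
\[ (\R,\W) \xleftarrow{\ \lambda\ } \el(\R,\W) \xrightarrow{\el(\iota)} G\NR(\R,\W) . \]
The first map lies in $\W_{\mathrm{N}}$. So does the second: by naturality of $\lambda$ its Rezk nerve is equivalent to $\NR(\iota)$, and $\iota$ is the unit of a reflective localization. Natural weak equivalences induce equivalences of functors between localizations \cite[Lemma 1.24]{MG}, so this proves the first statement.

For the second, $\NR$ takes $\RelCat^{2/3}$ into $s\Sp_{\mathrm{su}}$ by Theorem \ref{exact}. Put $\kappa(\R,\W) = (\R,\overline{\W})$. By Theorem \ref{formula}(1) we have $\NR \kappa \simeq \Lsu \NR$. Hence $\kappa$ preserves $\W_{\mathrm{N}}$, and $\NR \kappa G \simeq \id$ on $s\Sp_{\mathrm{su}}$. Since $\kappa$ fixes $\RelCat^{2/3}$, applying it to the zigzag above connects the identity of $\RelCat^{2/3}$ to $\kappa G \NR$ through maps in $\W_{\mathrm{N}}$.
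\end{proof}

\begin{rem}
Following the first equivalence by the reflection onto complete Segal spaces gives the global universal property of \cite[Proposition 3.9]{MG}.
\end{rem}

\section{The proof of Theorem \ref{adjunction}}\label{sec proof}

Two kinds of homotopy invariance are needed. We give the argument first and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{adjunction}]
By Lemma \ref{prism} below, $t_!$ inverts every projection $F \times [1]_\W \to F$. So it takes the two ends of an elementary homotopy to equivalent maps, and hence it inverts homotopy equivalences.

By Lemma \ref{invariance} below and Example \ref{homotopies}, the presheaf $\Sing F$ inverts every map $p \to [n]$ from a partitioned ordinal to its target. By Notation \ref{adjoints}, the counit $t^*\NR F = t^*U\Sing F \to \Sing F$ is therefore an equivalence.

Next, the constant map $F \to F^{[m]_\W}$ is a homotopy equivalence. Indeed, evaluation at $m$ is a retraction. The monotone map $[m] \times [1] \to [m]$ with $(a,0) \mapsto a$ and $(a,1) \mapsto m$ induces a map
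\[ F^{[m]_\W} \to F^{[m]_\W \times [1]_\W} \simeq \big( F^{[m]_\W} \big)^{[1]_\W} , \]
whose adjoint is an elementary homotopy from the identity to the other composite. So the simplicial object $t_!(F^{[\bullet]_\W})$ is equivalent to the constant one at $t_!F$. As $t_!$ preserves colimits, $t_!(\iota)$ is an equivalence.

Thus $\iota$ is a map that is inverted by $t_!$ and whose target lies in the image of the fully faithful right adjoint $t^*$. Such a map is a unit of $t_! \dashv t^*$.
\end{proof}

\begin{lem}\label{invariance}
For any presheaf $F$, the functor $G \mapsto |\hom(G \times [\bullet]_\W,F)|$ takes homotopy equivalences to equivalences.
\end{lem}

\begin{proof}
Let $h : G \times [1]_\W \to G'$ be an elementary homotopy. Each $\alpha : [m] \to [1]$ gives a map
\[ G \times [m]_\W \xrightarrow{\id \times (\alpha,\id)} G \times [1]_\W \times [m]_\W \xrightarrow{h \times \id} G' \times [m]_\W , \]
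naturally in $\alpha \in \Delta_{/[1]}$. Restriction along these maps defines a map of simplicial spaces
\[ \Delta^1 \times \hom(G' \times [\bullet]_\W,F) \to \hom(G \times [\bullet]_\W,F) \]
whose two ends are induced by those of $h$. Realization preserves finite products and $|\Delta^1|$ is contractible. So the two ends of $h$ induce equivalent maps on realizations.
\end{proof}

\begin{lem}\label{prism}
For any presheaf $F$, the map $t_!(F \times [1]_\W) \to t_!F$ is an equivalence.
\end{lem}

\begin{proof}
Both sides preserve colimits in $F$, so we may take $F$ to be $p : [k] \to [n]$. Consider the colimit-preserving functor
\[ \Phi : s\Sp_{/\Delta^k} \to \PSh(\PP) , \qquad \Phi(K) = p \times_{u^*\Delta^k} u^*K . \]
Since $[1]_\W = u^*\Delta^1$, we have $\Phi(\Delta^k \times \Delta^1) = p \times [1]_\W$.

If $\tau : [l] \to [k]$ is surjective, then a map $q \to \Phi(\Delta^l)$ is a map $u(q) \to [l]$ whose composite with $\tau$ takes blocks into blocks. So $\Phi(\Delta^l)$ is represented by $p\tau$, and $t_!\Phi(\Delta^l) \to t_!p = \Delta^n$ is an equivalence.

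The prism $\Delta^k \times \Delta^1$ is the iterated pushout of its $k+1$ top simplices along the $k$ faces shared by consecutive ones. These are pushouts along monomorphisms of simplicial sets, hence pushouts in $s\Sp$. All these simplices surject onto $\Delta^k$. So $t_!(p \times [1]_\W)$ is an iterated pushout of terminal objects of $s\Sp_{/\Delta^n}$, and is therefore terminal.
\end{proof}

\section{Relative $\infty$-operads}\label{sec operads}

Let $\Omega \supset \Delta$ be the category of trees, each regarded as the operad it generates \cite{HM}. We order the edges $\Edg(T)$ of a tree so that the root is the largest. A map of trees is determined by its effect on edges, and is monotone. It also takes incomparable edges to incomparable edges, because two edges are incomparable exactly when they occur as two of the inputs of a single operation.

We regard simplicial spaces as dendroidal spaces that are empty on nonlinear trees. The nerve $\OO \mapsto \hom(-,\OO)$ identifies $\infty$-operads with complete dendroidal Segal spaces \cite{HiM}.

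\begin{defn}
A \bit{marked dendroidal space} is a dendroidal space $X$ with a marking $E$ of its underlying simplicial space. The two-out-of-three property, the objects $\overline{E}$ and $X_E$, and separatedness all refer to that simplicial space. A dendroidal space $Y$ is \bit{stiff} if
\[ Y_T \to Y_S \times_{Y_{[1]}} Y_{[0]} \]
is an equivalence for each degeneracy $S \to T$ deleting one unary vertex.\footnote{We avoid the word ``unital'' here, since for operads it usually refers to nullary operations.}
\end{defn}

Dendroidal Segal spaces are stiff, and complete ones are separated. A relative $\infty$-operad $(\OO,\W)$, in which $\W$ is a subcategory of unary operations containing the equivalences, gives a marked dendroidal space.

Let $J^m$ be the dendroidal set of monotone maps $\Edg(-) \to [m]$, with all unary operations marked. This is the nerve of the cocartesian operad $[m]^\amalg$. The construction is functorial in posets and preserves their finite products, and $[0] \times J^m = [m]_\W$. Define
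\[ \NR(X,E)_T = |\hom(T \times J^\bullet,(X,E))| , \]
where only identities are marked in $T$.

By \cite[Theorem 2.4.3.18]{HA}, operad maps $T \times [m]^\amalg \to \OO$ are the same as functors $[m] \to \Alg_T(\OO)$. The marked operations of $T \times J^m$ are those of the form $(e,a) \to (e,b)$. Hence
\[ \NR(\OO,\W)_T \simeq \big( \Alg_T(\OO)^\W \big)^\gpd , \]
which is the relative dendroidal Rezk nerve of \cite{ACP}. As before there is a natural map $\theta : X \amalg_{X_E} |X_E| \to \NR(X,E)$.

\begin{thm}\label{operads}
\leavevmode
\begin{enumerate}
\item A dendroidal space is local with respect to $\theta$ for all relative $\infty$-operads if and only if it is stiff. In that case it is local with respect to $\theta$ for all marked dendroidal spaces.
\item If $(X,E)$ has the two-out-of-three property, then $\NR(X,E)$ is separated and stiff. So it is the stiff reflection of $X \amalg_{X_E} |X_E|$.
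\item For any $(X,E)$, the stiff reflection of $\NR(X,E)$ is
\[ T \mapsto \NR(X,\overline{E})_T \times_{|X_{\overline{E}}|^{\Edg(T)}} |X_E|^{\Edg(T)} . \]
\end{enumerate}
\end{thm}

Applying (1) to nerves of $\infty$-operads recovers the main theorem of \cite{ACP}.

\begin{proof}
Redefine $\PP$ to have as objects the degeneracies $p : S \to T$ of trees, that is, the composites of isomorphisms and deletions of unary vertices. The blocks of $p$ are its fibers on edges, which are linear subtrees. Regard $p$ as $S$ with the unary operations within blocks marked. A marking-preserving map descends uniquely to the targets, so morphisms are again commutative squares, and $u(p)=S$ and $t(p)=T$ are again the adjoints of $\Omega \subset \PP$.

Define $U$, $V$, $Q$ and $Y^\natural$ as before, with $VF$ still the simplicial space $F([\bullet]_\W)$. In every product and exponential, including the definitions of homotopy and of $\Sing$, replace $[m]_\W$ by $J^m$. Replace a power indexed by the $n+1$ vertices of $[n]$ by the power indexed by $\Edg(T)$, and a pair $i,i+1$ by the two edges of a unary vertex.

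With these substitutions, the proofs of Lemmas \ref{embedding}, \ref{blocks}, \ref{degenerate}, \ref{degree zero}, \ref{completion} and \ref{invariance}, of Corollary \ref{separated target}, and of Theorems \ref{adjunction}, \ref{local}, \ref{exact} and \ref{formula} apply as written. The only facts about products that they use beyond the formal properties of $J^\bullet$ are that $V(T \times J^m) = \coprod_{\Edg(T)} \Delta^m$, and that the linear 2-simplices displayed in the proof of Theorem \ref{exact} exist. Two of their inputs do depend on the shape of an ordinal, namely Example \ref{homotopies} and Lemma \ref{prism}. The second is supplied by Lemma \ref{tree prism} below.

For the first, let $\overline{e}$ be the largest edge in the block of $e$. Choosing these edges defines a section $T \to S$ of $p$. Define $p \times J^1 \to p$ by $(e,0) \mapsto e$ and $(e,1) \mapsto \overline{e}$. To see that this is a map of operads, take an operation $((e_a,i_a))_a \to (e,j)$. If $j=0$ then all $i_a$ are $0$ and there is nothing to check. If $j=1$, the composite $S \to T \to S$ provides an operation $(\overline{e}_a)_a \to \overline{e}$, which we precompose with $e_a \to \overline{e}_a$ whenever $i_a=0$. Markings are preserved, so $p \to T$ is a homotopy equivalence. Finally, the monotone map $[m] \times [1] \to [m]$ from \S\ref{sec proof} shows that $J^m \to J^0$ is a homotopy equivalence. Hence so is each inclusion $F \simeq F \times J^0 \to F \times J^m$.
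\end{proof}

\begin{lem}\label{tree prism}
For every degeneracy $p : S \to T$, the map $t_!(p \times J^1) \to T$ is an equivalence.
\end{lem}

\begin{proof}
The presheaf $p \times J^1$ is discrete. An element at $q$ is a pair $(f,\ell)$ of a map $f : q \to p$ and a monotone map $\ell : \Edg(u(q)) \to [1]$. For upward closed subsets $A \subset B \subset \Edg(S)$, let $K(A,B)$ be the subpresheaf of those pairs for which
\[ f(x) \in A \implies \ell(x)=1 , \qquad f(x) \notin B \implies \ell(x)=0 . \]
We show by induction on the size of $B \setminus A$ that $t_!K(A,B) \to T$ is an equivalence. The lemma is the case $A = \varnothing$, $B = \Edg(S)$.

Suppose first that the edges in $B \setminus A$ are pairwise incomparable. Insert a unary vertex in each of them, obtaining a degeneracy $\tau : S' \to S$. Name the edges of $S'$ by the pairs $(e,0)$ for $e \notin A$ and $(e,1)$ for $e \in B$, so that the new vertices are $(e,0) \to (e,1)$. An edge strictly larger than an edge of $B$ lies in $A$, so the second coordinate is monotone on $S'$. This gives a map $p\tau \to K(A,B)$.

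We claim that this map is an isomorphism. An element $(f,\ell)$ determines a function $x \mapsto (f(x),\ell(x))$ to the edges of $S'$, and we need this to be a map $q \to p\tau$. A vertex that $f$ takes to an identity is taken to an operation of $S'$ because $\ell$ is monotone. Any other vertex is taken to an operation because all lifts along $\tau$ of the inputs and output of a nonidentity operation of $S$ bound an operation of $S'$. Markings are preserved because the blocks of $p\tau$ are the preimages of those of $p$. This proves the claim, and so $t_!K(A,B) \simeq t(p\tau) = T$.

Otherwise, choose $e < e'$ in $B \setminus A$, and put
\[ A' = A \cup \{ d : d \geq e' \} , \qquad B' = B \setminus \{ d : d \leq e \} . \]
These are upward closed, with $A \subsetneq A' \subset B' \subsetneq B$. The subpresheaves $K(A',B)$ and $K(A,B')$ of $K(A,B)$ intersect in $K(A',B')$.

They also cover $K(A,B)$. Indeed, an element lying in neither has edges $x,x'$ with
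\[ f(x) \leq e < e' \leq f(x') , \qquad \ell(x)=1 , \qquad \ell(x')=0 . \]
As $f$ is monotone and preserves incomparability, $x<x'$. This contradicts the monotonicity of $\ell$.

So $K(A,B)$ is the pushout of $K(A',B) \leftarrow K(A',B') \to K(A,B')$. Both maps are monomorphisms of presheaves of sets, so it is also the pushout in presheaves of spaces. By induction $t_!$ takes all three terms to $T$, and the same follows for $K(A,B)$.
\end{proof}

\end{document}
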